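# Optimal bottleneck bounds for quantum channels and Gibbs samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Markov chain needs a time of order $p/b$ to leave a region of stationary weight $p$ through a bottleneck of weight $b$. Existing quantum bounds stated in terms of the steady state either depend on its coherences or give only $p/\sqrt b$. We show that the optimal bound for a general steady state is $\sqrt{p/b}$, and we determine, up to a logarithm, how it crosses over to $p/b$ for mixed states. For a Gibbs state we prove the classical bound itself, up to an additive term $\beta W/4$, where $W$ is the spectral width of the Hamiltonian. A quadratic speedup through a barrier is therefore possible at zero temperature but not at any fixed positive temperature. Up to a polynomial factor, the same bound holds for the exact Chen–Kastoryano–Gilyén sampler of any few-body Hamiltonian, with no use of Lieb–Robinson estimates. As an application, we prove stability of extensive energy barriers at every energy density, and of the typical metastable sectors of expander codes down to zero temperature.

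---

***Introduction.*** The time for which a dissipative system remembers its initial state decides whether a thermal state can be prepared efficiently, and whether information can be stored passively. The most versatile lower bounds on this time are static. They refer only to the steady state, and so constrain every local dynamics that preserves it.

For classical Markov chains the standard static bound is the bottleneck inequality [1]. If every path out of a set of weight $p$ crosses a set of weight $b$, the mixing time to accuracy $\varepsilon$ satisfies

$$t_{\mathrm{mix},\varepsilon}\ge (1-p-\varepsilon)\,p/b. \tag{1}$$

Rakovszky, Placke, Breuckmann and Khemani [2] extended this to quantum channels with steady state $\rho$. Their theorem splits the bottleneck subspace $\mathcal B$ into two layers and replaces $b$ by $5\|P_{\mathcal B}\rho\|_1$. This norm contains coherences and lies between $b$ and $\sqrt b$, so probabilities alone give a time of order $p/\sqrt b$. Without the splitting they lose a further square root, and they asked whether that loss is necessary.

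Gamarnik, Kiani and Zlokapa [3] instead require an approximately block-diagonal Gibbs state. They derive this from probabilities when the barrier is wide and $p$ is at least inverse polynomial. Huang [4] bounds the mixing time by a flux that depends on the generator. His static estimate of this flux is of order $\sqrt b$, and an initial leakage must be controlled separately. Cheeger inequalities [5] also depend on the generator. Recent slow-mixing results for lattice models [6,7] rely on quasi-locality of the sampler.

Here we find the optimal bound in terms of probabilities and show that Eq. (1) survives quantization at finite temperature. The thermal result needs no assumption on coherences, on the weight or number of the sectors, or on detailed balance. The Hamiltonian need not be close to a commuting one. We then treat samplers whose jump operators are not local at all. Complete proofs are in the End Matter.

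***Sectors, drift and mixing times.*** We split a finite-dimensional Hilbert space into a bottleneck and any number of sectors,

$$\mathscr H=\mathcal B\oplus\bigoplus_\alpha\mathcal A_\alpha ,$$

with orthogonal projectors $P_{\mathcal B}$ and $P_\alpha$. An operator $O$ *respects* the decomposition if

$$P_{\alpha'}OP_\alpha=0\qquad\text{for all }\alpha\ne\alpha'. \tag{2}$$

A channel respects it if the operators of some Kraus representation do. For two sectors, this is the weaker of the two hypotheses used in Ref. [2].

Locality supplies such decompositions. Call an operator on $n$ qubits $r$-local if it is a sum of terms acting on at most $r$ qubits each. As in Ref. [2], let $\partial_r\mathcal V$ be the orthogonal complement of a subspace $\mathcal V$ in the span of its images under $r$-local operators. Take $\mathcal B=\partial_r\mathcal V$, and take $\mathcal V$ and the remainder as sectors. Then every $r$-local operator satisfies Eq. (2).

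Let $\mathcal M_1,\mathcal M_2,\dots$ be channels with a common steady state $\rho$, and write $\sigma(t)=\mathcal M_t\cdots\mathcal M_1[\sigma]$. The mixing time $t_{\mathrm{mix},\varepsilon}$ is the first time at which $\frac12\|\sigma(t)-\rho\|_1\le\varepsilon$ for all states $\sigma$. We abbreviate $t_{\rm mix}=t_{\mathrm{mix},1/4}$. Set

$$b=\operatorname{tr}(P_{\mathcal B}\rho),\qquad p_\alpha=\operatorname{tr}(P_\alpha\rho),\qquad \rho_\alpha=P_\alpha\rho P_\alpha/p_\alpha ,$$

omitting sectors of zero weight. We measure the loss of memory by the *drift*

$$\mathcal D(t)=\sum_\alpha p_\alpha\max_{s\le t}\,d\big(\rho_\alpha(s),\rho_\alpha\big)^2 .$$

Here $d=\sqrt{2-2F}$ is the Bures distance and $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$. Since $d$ bounds the trace distance, a small drift means that typical projected states are approximate steady states.

***Bottleneck theorem for general steady states.*** The only other quantity we need is the Wigner–Yanase skew information [8] of the sectors,

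$$I=\sum_\alpha\operatorname{tr}\big[(\mathbb 1-P_\alpha)\sqrt\rho\,P_\alpha\sqrt\rho\big].$$

**Theorem 1** (Bottleneck theorem). *If the channels $\mathcal M_t$ preserve $\rho$ and respect the decomposition, then*

$$\mathcal D(t)\le 4\min\{\,t^2b,\;\;tb+2I\,\}. \tag{3}$$

The right side does not depend on the number of sectors. The theorem also holds for dynamics with memory. Each step may be an isometry on the system and a persistent environment, provided that it obeys Eq. (2) and that a system started in $\rho$ stays in $\rho$.

Now fix one sector, with projector $P$ and weight $p$, and define

$$\Delta=\frac bp,\qquad \nu=\frac{\operatorname{tr}(P\sqrt\rho\,P\sqrt\rho)}{p}-p .$$

The parameter $\nu$ measures how well a purifying system records the sector. It vanishes for pure states and equals $1-p$ when $[\rho,P]=0$.

**Corollary 1.** *For $\varepsilon<1-p$,*

$$t_{\mathrm{mix},\varepsilon}\ge\max\left\{\frac12\sqrt{\frac{1-p-\varepsilon}{\Delta}},\;\frac{\nu-\varepsilon}{\Delta}\right\}. \tag{4}$$

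*For a time-independent channel with $\nu>0$, also $t_{\rm mix}\ge \nu/\big(2\Delta\lceil\log_2(2/\nu)\rceil\big)$.*

The first bound improves $p/\sqrt b$ to $\sqrt{p/b}$, using a single layer. It is informative as soon as $b\ll p$, whereas the earlier one needs $b\ll p^2$. For non-thermal states with a two-layer barrier, the coherence bound of Ref. [2] can still be the larger of the two.

The dependence on $\Delta$ and $\nu$ cannot be substantially improved. We write $x\asymp y$ for equality up to absolute constant factors.

**Theorem 2** (Optimality). *For all sufficiently small $0<\theta\le\zeta$ there are channels on four levels, each respecting a decomposition with two sectors of equal weight, with the following properties.*

*(i) The first has $\Delta\asymp\theta^2$, $\nu\asymp\zeta$ and $t_{\rm mix}=O(\zeta/\theta^2)$. For $\zeta=\theta$ it has $\|P_{\mathcal B}\rho\|_1\asymp\theta^2$.*

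*(ii) The second has $\Delta\asymp\theta^2$ and $t_{\rm mix}=O(1/\theta)$. Its steady state is the unique ground state of a Hamiltonian that respects the decomposition.*

Thus Corollary 1 is sharp up to constants at $\nu=0$ and at $\nu\asymp1$. It is sharp up to a logarithm in the crossover $\sqrt\Delta\lesssim\nu\ll1$, where the fastest mixing time is about $\nu/\Delta$. The pure-state limit is a speedup of the kind familiar from quantum walks [9].

Part (i) also answers the question raised in Ref. [2]. Suppose that Eq. (2) implied $\|\mathcal M[\rho_\alpha]-\rho_\alpha\|_1\le C\|P_{\mathcal B}\rho\|_1^{a}/p_\alpha$ for some $a>1/2$. Telescoping would give $t_{\rm mix}\gtrsim\theta^{-2a}$ for the channel with $\zeta=\theta$, which is false. The extra square root is therefore necessary.

***Bottlenecks at finite temperature.*** Our main result is that a Gibbs state lies at the classical end of this crossover.

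**Theorem 3** (Thermal bottleneck theorem). *Let $\rho\propto e^{-\beta H}$, where $H$ respects the decomposition and has spectral width $W=E_{\max}-E_{\min}$. Then*

$$I\le\beta Wb/4. \tag{5}$$

*Consequently, any channels that preserve $\rho$ and respect the decomposition satisfy*

$$\mathcal D(t)\le(4t+2\beta W)\,b,\qquad t_{\mathrm{mix},\varepsilon}\ge(1-p-\varepsilon)\frac pb-\frac{\beta W}{4}. \tag{6}$$

For an extensive Hamiltonian at fixed temperature, $\beta W=O(n)$, which is negligible whenever $p/b$ is superpolynomial. Define $F_\beta(\mathcal V)=-\beta^{-1}\ln\operatorname{tr}(P_{\mathcal V}e^{-\beta H})$. For $r$-local channels and Hamiltonians, and $p\le1/2$, Eq. (6) then becomes the Arrhenius bound

$$t_{\rm mix}\ge\tfrac14\,e^{\beta[F_\beta(\partial_r\mathcal V)-F_\beta(\mathcal V)]}-O(n).$$

Reference [2] obtains this exponent when $\rho$ commutes with $P_{\mathcal B}$, and otherwise at most half of it from probabilities. Because $b\le\|P_{\mathcal B}\rho\|_1$, Eq. (6) also improves on the coherence bound itself, and the gain can be quadratic (Appendix B).

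The dependence on $p/b$ is optimal, since a classical three-state Metropolis chain attains it. Theorem 2(ii) shows that the bound fails at $\beta=\infty$. A quadratic speedup thus requires $\beta W\gtrsim p/b$, which for an extensive barrier means an exponentially small temperature.

Approximate block-diagonality, the condition required in Ref. [3], now follows for a barrier of any width:

$$\Big\|\rho-\sum_\alpha p_\alpha\rho_\alpha\Big\|_1\le b+\sqrt{2\beta Wb}. \tag{7}$$

Quasi-local channels are covered too. Suppose that each $\mathcal M_t$ preserves $\rho$ and is within diamond distance $\xi$ of a channel that respects the decomposition. Then the mixing bound holds with $\Delta+\xi$ in place of $\Delta$.

***Gibbs samplers without locality.*** Exact Gibbs samplers [10,11] build their jump operators from Heisenberg-evolved couplings. Treating them as quasi-local is costly. On a lattice of side $L$, exponential quasi-locality alone cannot prove a mixing time beyond $e^{O(L)}$ [6], and on dense interaction graphs there is no useful light cone. We avoid this approximation entirely.

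Let $S_1,\dots,S_m$ be Hermitian couplings of norm at most one. Write $Y_\omega$ for the part of an operator $Y$ that raises the energy by $\omega$. For $0<\beta<\infty$, consider

$$\mathcal L[\sigma]=\sum_{a,\omega,\omega'}c_{\omega\omega'}S_{a,\omega}\,\sigma\,S_{a,\omega'}^\dagger+G\sigma+\sigma G^\dagger,\qquad G=-\sum_\omega\frac{R_\omega}{1+e^{\beta\omega/2}}, \tag{8}$$

where $R=\sum_{a,\omega,\omega'} c_{\omega\omega'}S_{a,\omega'}^\dagger S_{a,\omega}$. The matrix $c$ is positive semidefinite and obeys the Kubo–Martin–Schwinger (KMS) condition $c_{\omega\omega'}=e^{-\beta(\omega+\omega')/2}c_{-\omega',-\omega}$. We assume a finite time resolution, meaning that some $f\ge0$ satisfies

$$\sum_{\omega,\omega'}c_{\omega\omega'}z_\omega\bar z_{\omega'}\le\int f(s)\Big|\sum_\omega z_\omega e^{i\omega s}\Big|^2ds\ \ \text{ for all }z,\qquad \mu=\int f(s)\Big(1+\frac{s^2}{\beta^2}\Big)ds<\infty. \tag{9}$$

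The Chen–Kastoryano–Gilyén (CKG) sampler [10] has this form, with either its Gaussian or its Metropolis weight. These weights are at most one, so Parseval's identity gives Eq. (9) with $f$ the squared Gaussian filter, and $\mu=5/4$. For the samplers of Ref. [11] with time filter $\phi$, the Cauchy–Schwarz inequality gives $f=\|\phi\|_1|\phi|$.

**Theorem 4** (Bottleneck theorem for KMS samplers). *If $H$ and the bare couplings $S_a$ respect the decomposition, then Eq. (6) holds for $e^{t\mathcal L}$, with $t$ and $t_{\mathrm{mix},\varepsilon}$ multiplied by*

$$J=26\,m\mu\,(1+\beta W).$$

Any static estimate of $b/p$ therefore transfers to the sampler with its full exponent, including estimates of surface or volume order.

For example, let $H$ be any extensive, spin-flip symmetric, $r$-local Hamiltonian, possibly with all-to-all terms. Let $b$ be the Gibbs probability that $|\sum_iZ_i|\le r$. If $nb\to0$, the CKG sampler with single-qubit Pauli couplings has $t_{\rm mix}=\Omega(1/(n^2b))$ at fixed $\beta$. Slow mixing without a light cone was obtained in Ref. [4] for the Curie–Weiss model at low temperature and weak field. Theorem 4 needs neither restriction once $b$ is known to be small.

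***Extensive energy barriers.*** Let $H=H_0+V$, where $H_0$ is a sum of commuting few-qubit projectors with each qubit in at most $w_0$ of them. Let $V$ be a sum of terms on at most $w_1$ qubits, with $\|V\|\le gn$, and put $w=w_0w_1$.

For a classical or quantum stabilizer code, fix a stabilizer state in the code space. Its images under Pauli operators form an eigenbasis $|x\rangle$ of $H_0$, with energies $E(x)$. Let $\operatorname{dist}(x,y)$ be the least weight of a Pauli operator taking $x$ to $y$. The expander codes considered in Ref. [2] satisfy

$$\operatorname{dist}(x,y)\le\delta n\ \Longrightarrow\ E(x)+E(y)\ge\gamma\operatorname{dist}(x,y) \tag{10}$$

for constants $\gamma,\delta>0$. Set $\epsilon=\gamma\delta/4$. The basis states with $E(x)<\epsilon n$ then form clusters more than $\delta n$ apart.

**Theorem 5** (Stability). *(i) Suppose that $\mathcal V$ contains a state with $\langle H_0\rangle=E_0$, and that $\partial_r\mathcal V$ lies in the spectral subspace $H_0\ge E_0+\kappa n$. Then, for any $E_0$, the Gibbs state of $H$ has*

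$$\Delta\le\exp\big[-n\big(\beta\kappa-\ln2-4g\,e^{\beta w/2}/w\big)\big].$$

*(ii) For a code obeying Eq. (10), take the clusters as sectors and let $\mathcal B$ be the subspace $H_0\ge\epsilon n$. If $g\le\epsilon/11$ and $2/w+3/\epsilon\le\beta\le\infty$, then $b\le e^{-\epsilon n/w}$.*

*(iii) In the setting of (ii), suppose that $\beta<\infty$ and that every sector has unperturbed Gibbs weight at most $e^{-sn}$. Then the perturbed distribution $(p_\alpha,b)$ has Shannon entropy at least $[(1-b)s-2\beta g]\,n$.*

Part (i) removes the restriction $E_0\le\kappa n/2$ of Ref. [2], as its authors expected should be possible. With Theorem 4, it gives $t_{\rm mix}=e^{\Omega(n)}$ for the CKG sampler on weakly perturbed expander codes, a case anticipated in Ref. [4].

Parts (ii) and (iii) concern the shattered Gibbs states of Refs. [12,13]. By Eq. (3), sectors carrying all but an exponentially small part of the weight are stable for an exponentially long time under any Gibbs-preserving $\delta n$-local channel. The allowed perturbation strength is independent of temperature. For $2\beta g<s$, the configurational entropy also stays extensive. A criterion based on $\sqrt b/p_\alpha$ says nothing here once all $p_\alpha$ fall below $\sqrt b$.

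Recent work proves stability of thermal order in broad classes of codes [14]. Our theorems complement it, since they turn static estimates into dynamical ones with no loss in the exponent.

***Outlook.*** We do not know whether the logarithm in Corollary 1 is needed. Theorem 4 does not cover the Davies limit, in which $\mu$ diverges. Huang has argued that the bottleneck can indeed be bypassed there [4]. It would also be interesting to know whether reversible samplers obey a static bound stronger than $p/b$ when $b$ is dominated by quantum tunnelling tails.

---

## End Matter

### Appendix A: Proof of Theorem 1 and Corollary 1

Write step $t$ as an isometry $V_t=\sum_iK_i\otimes|i\rangle$ into the system and an environment. We use only that $P_{\alpha'}V_tP_\alpha=0$ for $\alpha\neq\alpha'$ and that $\rho(t)=\rho$. The proof therefore also covers dynamics with memory.

*Quadratic bound.* We use a hybrid argument [15]. Let $\Psi_0$ purify $\rho$, and set $\Psi_t=V_t\Psi_{t-1}$. Every $\Psi_t$ purifies $\rho$. By Eq. (2),

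$$V_tP_\alpha-P_\alpha V_t=P_{\mathcal B}V_tP_\alpha-P_\alpha V_tP_{\mathcal B},$$

and the two terms on the right have orthogonal ranges. Let $\chi=V_tP_{\mathcal B}\Psi_{t-1}$ and $x=\|P_{\mathcal B}\chi\|$. Then $\|\chi\|^2=b$ and $\sum_\alpha\|P_\alpha\chi\|^2=b-x^2$.

The vectors $V_tP_\alpha\Psi_{t-1}$ are mutually orthogonal, and their components outside $\mathcal B$ lie in different sectors. Their components inside $\mathcal B$ are therefore mutually orthogonal as well. These components sum to $P_{\mathcal B}\Psi_t-P_{\mathcal B}\chi$, which has norm at most $\sqrt b+x$. With $\delta_{\alpha,t}=\|(V_tP_\alpha-P_\alpha V_t)\Psi_{t-1}\|$, we obtain

$$\sum_\alpha\delta_{\alpha,t}^2\le(\sqrt b+x)^2+b-x^2\le4b .$$

The vectors $V_t\cdots V_1P_\alpha\Psi_0$ and $P_\alpha\Psi_t$ purify $p_\alpha\rho_\alpha(t)$ and $p_\alpha\rho_\alpha$. Uhlmann's theorem and telescoping give

$$\sqrt{p_\alpha}\;d(\rho_\alpha(t),\rho_\alpha)\le\sum_{s\le t}\delta_{\alpha,s}.$$

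The right side is nondecreasing in $t$. Squaring, applying Cauchy–Schwarz and summing over $\alpha$ yields $\mathcal D(t)\le4t^2b$.

*Linear bound.* Following Refs. [3,4], consider $\sigma_\alpha=\sqrt\rho P_\alpha\sqrt\rho/p_\alpha$. Since $\sum_\alpha p_\alpha\sigma_\alpha\le\rho$, positivity of the evolution gives

$$\sum_\alpha p_\alpha\sigma_\alpha(t)\le\rho . \tag{A1}$$

Such domination is also used in Refs. [4,16]. Let $\eta_\alpha(t)=1-\operatorname{tr}[P_\alpha\sigma_\alpha(t)]$, so that $\sum_\alpha p_\alpha\eta_\alpha(0)=I$.

Let $C_\alpha=\mathbb 1-P_\alpha-P_{\mathcal B}$. The operator $V_t^\dagger C_\alpha V_t$ lies between $0$ and $\mathbb 1$ and annihilates $\mathcal A_\alpha$, so it is at most $\mathbb 1-P_\alpha$. Hence $\operatorname{tr}[C_\alpha\sigma_\alpha(t)]\le\eta_\alpha(t-1)$, and by induction

$$\eta_\alpha(t)\le\bar\eta_\alpha(t):=\eta_\alpha(0)+\sum_{s=1}^t\operatorname{tr}[P_{\mathcal B}\sigma_\alpha(s)]. \tag{A2}$$

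The function $\bar\eta_\alpha$ is nondecreasing, and Eq. (A1) gives $\sum_\alpha p_\alpha\bar\eta_\alpha(t)\le I+tb$.

Equation (A1) also shows that $X=P_\alpha\sigma_\alpha(t)P_\alpha$ satisfies $X\le\rho_\alpha$. By operator monotonicity of the square root,

$$F(\sigma_\alpha(t),\rho_\alpha)=\operatorname{tr}\sqrt{\sqrt X\rho_\alpha\sqrt X}\ge\operatorname{tr}X=1-\eta_\alpha(t).$$

Thus $d(\sigma_\alpha(t),\rho_\alpha)^2\le2\eta_\alpha(t)$. The Bures distance is a metric and contracts under channels, so

$$d(\rho_\alpha(t),\rho_\alpha)^2\le\big[d(\rho_\alpha,\sigma_\alpha)+d(\sigma_\alpha(t),\rho_\alpha)\big]^2\le4\eta_\alpha(0)+4\bar\eta_\alpha(t). \tag{A3}$$

Averaging gives $\mathcal D(t)\le8I+4tb$. ∎

*Corollary 1.* For the chosen sector, $1-\operatorname{tr}[P\rho_\alpha(t)]\le1-F^2\le d^2\le4t^2\Delta$. Measuring $P$ shows that $\rho_\alpha(t)$ has trace distance at least $1-p-4t^2\Delta$ from $\rho$.

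Similarly, Eqs. (A1) and (A2) give $\eta_\alpha(t)\le\eta_\alpha(0)+t\Delta$. The trace distance of $\sigma_\alpha(t)$ from $\rho$ is therefore at least

$$1-p-\eta_\alpha(0)-t\Delta=\nu-t\Delta. \tag{A4}$$

These two estimates prove Eq. (4). A diamond-norm error $\xi$ adds at most $\xi$ per step to Eq. (A2), which replaces $\Delta$ by $\Delta+\xi$ in Eq. (A4).

For a fixed channel, $t_{\rm mix}$ steps reduce the trace norm of any traceless Hermitian operator by at least a factor of two. Hence $t_{\mathrm{mix},\nu/2}\le\lceil\log_2(2/\nu)\rceil\,t_{\rm mix}$. Applying Eq. (A4) with $\varepsilon=\nu/2$ gives the last claim. ∎

### Appendix B: Proof of Theorem 2

The sectors are spanned by $|A\rangle$ and by $|C\rangle$, and the bottleneck by $|1\rangle,|2\rangle$. Put $|\pm\rangle=(|A\rangle\pm|C\rangle)/\sqrt2$ and $k=1/[\zeta(2-\zeta)]$. Define a damped rotation $T$, vanishing on $|+\rangle$ and $|2\rangle$, by

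$$T|-\rangle=\cos\theta|-\rangle+\sin\theta|1\rangle,\qquad T|1\rangle=(1-\zeta)\big(\cos\theta|1\rangle-\sin\theta|-\rangle\big).$$

Then $T^\dagger T=|-\rangle\langle-|+(1-1/k)|1\rangle\langle1|$. The contraction $T$ preserves the norm only of multiples of $|-\rangle$, which is not an eigenvector. Its spectral radius is therefore below one.

For $v\in\{-,1\}$, the sum $Q_v=\sum_{t\ge0}T^t|v\rangle\langle v|T^{\dagger t}$ is the unique solution of $Q_v=TQ_vT^\dagger+|v\rangle\langle v|$. Substitution verifies that, in the basis $(|-\rangle,|1\rangle)$,

$$Q_-=k\mathbb 1+\frac1{2-\zeta}\begin{pmatrix}\zeta\cot^2\theta&\cot\theta\\ \cot\theta&0\end{pmatrix},\qquad Q_1=\begin{pmatrix}k-1&0\\0&k\end{pmatrix}.$$

Since $\|T^t\|$ is nonincreasing and $\theta\le\zeta$,

$$\|T^t\|^2\le\operatorname{tr}(Q_-+Q_1)/t=O\big(\zeta/(\theta^2t)\big). \tag{B1}$$

*Part (i).* Take the Kraus operators

$$\cos\theta|+\rangle\langle+|+T,\quad \sin\theta|2\rangle\langle+|,\quad k^{-1/2}|+\rangle\langle1|,\quad \sqrt{1-\zeta}\,|+\rangle\langle2|,\quad \sqrt\zeta\,|-\rangle\langle2| .$$

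They form a channel. Compressed to the span of $|A\rangle,|C\rangle$, the first is $\cos\theta$ times the identity and the others vanish. So Eq. (2) holds. The steady state is

$$\rho=x\big(|+\rangle\langle+|+\sin^2\theta\,|2\rangle\langle2|+\zeta\sin^2\theta\,Q_-\big),\qquad x=1-O(\zeta^2).$$

We read off $b\asymp\theta^2$, $p=(1-b)/2$ and $\|P_{\mathcal B}\rho\|_1\asymp\theta^2+\zeta\theta$.

Let $M$ be the block of $\rho$ on $|-\rangle,|1\rangle$. Both $M_{--}$ and $\operatorname{tr}M$ are $\asymp\zeta^2$. The number $y=\langle-|\sqrt M|-\rangle$ lies between $M_{--}/\sqrt{\operatorname{tr}M}$ and $\sqrt{M_{--}}$, so $y\asymp\zeta$. Therefore

$$\nu=\frac{(\sqrt x+y)^2}{4p}-p=y+O(\zeta^2)\asymp\zeta .$$

For an arbitrary initial state, the population $\pi_t$ of $|2\rangle$ is at most $\sin^2\theta$ for $t\ge1$. The block on $|-\rangle,|1\rangle$ evolves as $M_{t+1}=TM_tT^\dagger+\zeta\pi_t|-\rangle\langle-|$. Hence

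$$\operatorname{tr}M_t\le\|T^t\|^2+\zeta+\zeta\sin^2\theta\operatorname{tr}Q_-=O\big(\zeta/(\theta^2t)\big)+O(\zeta).$$

For small $\zeta$ and $t$ a large multiple of $\zeta/\theta^2$, the population of $|+\rangle$ exceeds $63/64$. The evolved state and $\rho$ are then both within trace distance $1/8$ of $|+\rangle\langle+|$. Thus $t_{\rm mix}=O(\zeta/\theta^2)$.

*Part (ii).* Set $\zeta=\theta$ and $|\psi\rangle=\sqrt{\cos\theta}\,|+\rangle+\sqrt{1-\cos\theta}\,|2\rangle$. Let $|\psi^\perp\rangle$ be the orthogonal unit vector in the span of $|+\rangle,|2\rangle$. The operators

$$|\psi\rangle\langle\psi|+T,\qquad |1\rangle\langle\psi^\perp|,\qquad k^{-1/2}|\psi\rangle\langle1|$$

form a channel that obeys Eq. (2), for the same reason as above. Its steady state is $|\psi\rangle$, with $b=1-\cos\theta$. After $t\ge1$ steps the weight orthogonal to $|\psi\rangle$ is at most $\|T^{t-1}\|^2$. Equation (B1) then gives $t_{\rm mix}=O(1/\theta)$.

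The Hamiltonian $H=\mathbb 1-|\psi\rangle\langle\psi|-\cos\theta|-\rangle\langle-|$ obeys Eq. (2) and has $|\psi\rangle$ as its unique ground state. ∎

At $\beta=2\ln(1/\theta)$, the Gibbs state of this $H$ has $b\asymp\theta^2$ but $\|P_{\mathcal B}\rho\|_1\asymp\theta$. This is the quadratic gain mentioned after Theorem 3.

### Appendix C: Proof of Theorem 3

Let $E_i$ and $\lambda_i$ be the eigenvalues of $H$ and $\rho$ in a common eigenbasis. For Hermitian $X$, consider the double commutator familiar from Bogoliubov-type inequalities [17],

$$\Gamma(X)=\operatorname{tr}\big(\rho[X,[H,X]]\big)=\sum_{i,j}|X_{ij}|^2(\lambda_i-\lambda_j)(E_j-E_i).$$

Every term in the sum is nonnegative.

Cauchy–Schwarz applied to $\int_y^x z^{-1/2}dz$ gives $(\sqrt x-\sqrt y)^2\le\frac14(x-y)\ln(x/y)$. Hence, for any projector $P$,

$$\operatorname{tr}\big[(\mathbb 1-P)\sqrt\rho P\sqrt\rho\big]=\frac12\sum_{i,j}|P_{ij}|^2\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2\le\frac\beta8\,\Gamma(P). \tag{C1}$$

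Since $H$ respects the decomposition, for $\alpha\ne\alpha'$ we have

$$[P_\alpha,[H,P_{\alpha'}]]=P_\alpha HP_{\alpha'}+P_{\alpha'}HP_\alpha=0 .$$

So $\Gamma$ is additive over sectors, and

$$\sum_\alpha\Gamma(P_\alpha)=\Gamma(\mathbb 1-P_{\mathcal B})=\Gamma(P_{\mathcal B})\le W\sum_{i,j}|(P_{\mathcal B})_{ij}|^2(\lambda_i+\lambda_j)=2Wb. \tag{C2}$$

Equations (C1) and (C2) prove Eq. (5). Equation (6) then follows from Eqs. (3) and (A4), because $\eta_\alpha(0)\le I/p$.

For Eq. (7), note that $\|\rho-\sum_\alpha p_\alpha\sigma_\alpha\|_1=b$. Moreover,

$$\sum_\alpha p_\alpha\|\sigma_\alpha-\rho_\alpha\|_1\le2\sum_\alpha p_\alpha\sqrt{2\eta_\alpha(0)}\le2\sqrt{2I}\le\sqrt{2\beta Wb}.\qquad∎$$

### Appendix D: Proof of Theorem 4

The idea is that a sector projector is nearly conserved by $H$ in equilibrium. It can therefore be evolved in time together with each coupling, and we never need to know how the coupling spreads. Write $Y^\tau=e^{iH\tau}Ye^{-iH\tau}$ and $\tilde P=\rho^{1/4}P\rho^{1/4}$.

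*Step 1: near conservation.* For a projector $P$, symmetrizing in $i,j$ and using Eq. (C1) gives

$$\|\tilde P-P\sqrt\rho\|_2^2=\sum_{i,j}|P_{ij}|^2\sqrt{\lambda_j}\big(\lambda_i^{1/4}-\lambda_j^{1/4}\big)^2\le\frac12\sum_{i,j}|P_{ij}|^2\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2\le\frac\beta8\Gamma(P).$$

Let $\omega=E_i-E_j\neq0$. From $\coth x\le1+1/x$ we have $\lambda_i+\lambda_j\le|\lambda_i-\lambda_j|\big(1+2/(\beta|\omega|)\big)$. Also $|e^{i\omega\tau}-1|^2\le\min\{\omega^2\tau^2,2|\omega\tau|\}$. Thus

$$\|(P^\tau-P)\sqrt\rho\|_2^2=\frac12\sum_{i,j}|P_{ij}|^2(\lambda_i+\lambda_j)|e^{i\omega\tau}-1|^2\le\Big(|\tau|+\frac{\tau^2}\beta\Big)\Gamma(P).$$

Combining the two estimates with $2|\tau|\le\beta+\tau^2/\beta$ and Eq. (C2) gives

$$\sum_\alpha\|\tilde P_\alpha-P_\alpha^\tau\sqrt\rho\|_2^2\le6\beta W\,(1+\tau^2/\beta^2)\,b. \tag{D1}$$

*Step 2: the Dirichlet form.* The positive matrix $e^{\beta(\omega+\omega')/4}c_{\omega\omega'}$ commutes with the antilinear involution $q(\omega)\mapsto\overline{q(-\omega)}$. It therefore equals $\sum_jq_j(\omega)\overline{q_j(\omega')}$ with $q_j(-\omega)=\overline{q_j(\omega)}$.

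Set $u_j(\omega)=e^{-\beta\omega/4}q_j(\omega)$. The jump operators of Eq. (8) can be taken to be $L_{aj}=\sum_\omega u_j(\omega)S_{a,\omega}$, and each $N_{aj}=\rho^{-1/4}L_{aj}\rho^{1/4}$ is Hermitian. Consequently

$$\mathcal K[X]:=\rho^{-1/4}\mathcal L[\rho^{1/4}X\rho^{1/4}]\rho^{-1/4}=\sum_{a,j}N_{aj}XN_{aj}+G'X+XG',\qquad G'=-\sum_\omega\frac{R_\omega}{2\cosh(\beta\omega/4)},$$

is self-adjoint in the Hilbert–Schmidt inner product. Trace preservation then implies $\mathcal L[\rho]=0$.

Let $\varphi(t)=1/[\beta\cosh(2\pi t/\beta)]$, whose Fourier transform is $1/[2\cosh(\beta\omega/4)]$. For Hermitian $X$,

$$\mathcal E(X):=-\operatorname{tr}(X\mathcal K[X])=\sum_{a,j}\int\varphi(t)\,\big\|L_{aj}^tX-X(L_{aj}^t)^\dagger\big\|_2^2\,dt. \tag{D2}$$

This is the representation used in Ref. [18]. To check it, expand the square. The direct terms give $2\operatorname{tr}(X^2\int\varphi(t) R^t\,dt)=-2\operatorname{tr}(X^2G')$. The cross terms multiply $-\operatorname{tr}(XN_\omega XN_{\omega'})$ by $2\cosh[\beta(\omega+\omega')/4]$, and the time integral cancels this factor.

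*Step 3: the estimate.* Fix $P=P_\alpha$, $S=S_a$ and $t$, and put

$$Y=SP+PSP_{\mathcal B}.$$

By Eq. (2), $Y=PSP+P_{\mathcal B}SP+PSP_{\mathcal B}$, which is Hermitian.

We have $\sqrt\rho\,Y_\omega=e^{-\beta\omega/2}Y_\omega\sqrt\rho$ and $\overline{u_j(-\omega)}=e^{\beta\omega/2}u_j(\omega)$. It follows that $\sum_\omega u_j(\omega)e^{i\omega t}Y_\omega\sqrt\rho$ is Hermitian too. Therefore

$$L_{aj}^t\tilde P-\tilde P(L_{aj}^t)^\dagger=Z_j-Z_j^\dagger,\qquad Z_j=\sum_\omega u_j(\omega)e^{i\omega t}\big(S_\omega\tilde P-Y_\omega\sqrt\rho\big).$$

Apply Eq. (9) to each matrix element. With $\tau=s+t$,

$$\sum_j\|Z_j\|_2^2\le\int f(s)\,\big\|S^\tau(\tilde P-P^\tau\sqrt\rho)-(PSP_{\mathcal B})^\tau\sqrt\rho\big\|_2^2\,ds .$$

The second term inside the norm satisfies $\sum_\alpha\|P_\alpha SP_{\mathcal B}\sqrt\rho\|_2^2\le b$, and the first is controlled by Eq. (D1). Since $\|Z_j-Z_j^\dagger\|_2^2\le4\|Z_j\|_2^2$, Eq. (D2) gives

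$$\sum_\alpha\mathcal E(\tilde P_\alpha)\le8mb\iint\varphi(t)f(s)\Big[1+6\beta W\Big(1+\frac{(s+t)^2}{\beta^2}\Big)\Big]ds\,dt .$$

The function $\varphi$ is even, with $\int\varphi=1/2$ and $\int t^2\varphi=\beta^2/32$. The right side is therefore at most $m\mu b\,(4+\frac{51}2\beta W)\le Jb$.

*Step 4: conclusion.* The spectral theorem and $e^x\ge1+x$ give

$$p_\alpha[1-\eta_\alpha(t)]=\operatorname{tr}\big(\tilde P_\alpha e^{t\mathcal K}[\tilde P_\alpha]\big)\ge p_\alpha[1-\eta_\alpha(0)]-t\,\mathcal E(\tilde P_\alpha).$$

So Eq. (A2) holds with $\bar\eta_\alpha(t)=\eta_\alpha(0)+t\,\mathcal E(\tilde P_\alpha)/p_\alpha$, and $\sum_\alpha p_\alpha\bar\eta_\alpha(t)\le I+Jtb$. Equation (A1) is unchanged. Equations (A3), (A4) and (5) now give the theorem. ∎

### Appendix E: Proof of Theorem 5

*A tail estimate.* We use exponential weights in the manner of Combes and Thomas [19]. Related tail bounds appear in Refs. [2,20].

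The spectrum of $H_0$ is integer, and $V$ changes it by at most $w$. So $e^{xH_0}Ve^{-xH_0}$ is a Laurent polynomial of degree at most $w$ in $e^x$, with norm $\|V\|$ for imaginary $x$. By the maximum principle, its norm is at most $gn\,e^{wx}$ for $x\ge0$.

If $H\psi=E\psi$, then $\psi_x=e^{xH_0}\psi$ obeys $(H_0+e^{xH_0}Ve^{-xH_0})\psi_x=E\psi_x$. Hence

$$\frac{d}{dx}\ln\|\psi_x\|=\frac{\langle\psi_x|H_0|\psi_x\rangle}{\|\psi_x\|^2}\le E+gn\,e^{wx}.$$

Integrate from $0$ to $\lambda/2$ and sum over eigenstates. With $Z(\beta)=\operatorname{tr}e^{-\beta H}$,

$$\operatorname{tr}\big(e^{-\beta H}e^{\lambda H_0}\big)\le Z(\beta-\lambda)\exp\Big[\frac{2gn}{w}\big(e^{\lambda w/2}-1\big)\Big]. \tag{E1}$$

*Part (i).* Use $P_{\mathcal B}\le e^{\beta(H_0-E_0-\kappa n)}$ and Eq. (E1) with $\lambda=\beta$. This gives

$$Z(\beta)\,b\le2^n\exp\big[-\beta(E_0+\kappa n)+2gn\,e^{\beta w/2}/w\big].$$

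Jensen's inequality gives $Z(\beta)\,p\ge e^{-\beta(E_0+gn)}$. Dividing, and using $\beta\le2e^{\beta w/2}/w$, proves the claim.

*The clusters.* Reference [2] assumes that an $X$-type or $Z$-type error of reduced weight $\ell\le\delta n$ violates at least $\gamma\ell$ checks. For classical codes, only $X$-type errors occur and the reference state is $|0\cdots0\rangle$.

Take a minimum-weight Pauli operator from $x$ to $y$, of weight at most $\delta n$. The reduced weights of its $X$ and $Z$ parts are each at most $\operatorname{dist}(x,y)$ and sum to at least $\operatorname{dist}(x,y)$. Every check that anticommutes with it is violated in exactly one of $x$ and $y$. This gives Eq. (10).

Two basis states with energies below $\epsilon n$ are then at distance either less than $\delta n/2$ or more than $\delta n$. Being close is therefore an equivalence relation, as in Refs. [12,21]. Its classes span sectors respected by all $\delta n$-local operators.

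*Part (ii).* Put $\beta'=\beta-2/w$. The ground energy of $H$ is at most $gn$ and the entropy is at most $n\ln2$. Hence $\langle H\rangle_{\beta'}\le gn+n\ln2/\beta'$. Convexity of $\ln Z$ gives $\ln[Z(\beta')/Z(\beta)]\le(2/w)\langle H\rangle_{\beta'}$. Equation (E1) with $\lambda=2/w$ now yields

$$b\le\exp\Big[-\frac{2n}w\Big(\epsilon-e\,g-\frac{\ln2}{\beta'}\Big)\Big]\le e^{-\epsilon n/w}.$$

The case $\beta=\infty$ follows by taking the limit.

*Part (iii).* Let $\rho^0$ be the unperturbed Gibbs state. The relative entropy obeys

$$D(\rho\|\rho^0)=-\beta\langle V\rangle_\rho+\ln\frac{\operatorname{tr}e^{-\beta H_0}}{Z(\beta)}\le2\beta gn .$$

Measuring the decomposition cannot increase it. The Shannon entropy of $(p_\alpha,b)$ is therefore at least $\sum_\alpha p_\alpha\ln(1/p^0_\alpha)-2\beta gn$, where $p_\alpha^0\le e^{-sn}$ are the unperturbed weights. This is at least $(1-b)sn-2\beta gn$. ∎

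Two consequences complete the discussion in the main text. First, suppose that the code encodes at least one bit or qubit. By Eq. (10), two different sectors contain code states, and one of them has $p\le1/2$. Part (i) applies to it with $E_0=0$, $\kappa=\epsilon$ and $r=\lfloor\delta n\rfloor$. For $\beta\epsilon>\ln2$ and small $g$, Theorems 3 and 4 then give $t_{\rm mix}=e^{\Omega(n)}$.

Second, the uniformity in temperature of part (ii) cannot extend to the ratio $\Delta$ of every individual sector. At $\beta=\infty$ we have $\Gamma(P_\alpha)=2p_\alpha(\operatorname{tr}H\rho_\alpha-E_{\min})$. Equation (C2) then gives $\Delta\ge(\operatorname{tr}H\rho_\alpha-E_{\min})/W$. A sector of nonzero weight whose energy density exceeds that of the ground state thus has $\Delta=\Omega(1)$ at zero temperature.

---

### References

[1] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017).

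[2] T. Rakovszky, B. Placke, N. P. Breuckmann and V. Khemani, *Bottlenecks in quantum channels and finite temperature phases of matter*, arXiv:2412.09598.

[3] D. Gamarnik, B. T. Kiani and A. Zlokapa, *Slow mixing of quantum Gibbs samplers*, arXiv:2411.04300.

[4] X. Huang, *Slow mixing of Gibbs sampling for the quantum Curie–Weiss model*, arXiv:2611.34682.

[5] J. Wan and J. Wu, *Quantum Cheeger inequalities for KMS-symmetric quantum Markov semigroups*, arXiv:2609.21368.

[6] A. Artymowicz, M. Ragone and S. O. Scalet, *Slowdowns from phase coexistence for quasi-local quantum Gibbs samplers*, arXiv:2612.39095. See in particular Remark 2.6.

[7] H. Chen, Z. Ding and J. Lu, *Mixing of quantum Gibbs samplers across the phase transition of the transverse-field Ising model*, arXiv:2612.38475.

[8] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963).

[9] M. Szegedy, in *Proc. 45th IEEE FOCS* (2004), p. 32.

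[10] C.-F. Chen, M. J. Kastoryano and A. Gilyén, *An efficient and exact noncommutative quantum Gibbs sampler*, arXiv:2311.09207.

[11] Z. Ding, B. Li and L. Lin, *Efficient quantum Gibbs samplers with Kubo–Martin–Schwinger detailed balance condition*, arXiv:2404.05998.

[12] B. Placke, T. Rakovszky, N. P. Breuckmann and V. Khemani, *Topological quantum spin glass order and its realization in qLDPC codes*, arXiv:2412.13248.

[13] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky and V. Khemani, *Expansion creates spin-glass order in finite-connectivity models*, arXiv preprint (2025).

[14] J. Liu, D. Ma and J. Fang, *Robust quantum memory in thermal equilibrium*, arXiv:2611.36879; *Robust thermal topological order in sound quantum codes*, arXiv:2612.17064; *Provably stable quantum thermal phases of matter*, arXiv:2612.17294; *Uniform stability of self-correcting quantum memories*, arXiv:2612.50839.

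[15] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

[16] G. De Palma and E. Mingione, *Exponential mixing time for the Davies dynamics of the quantum random energy model*, arXiv:2611.08064.

[17] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[18] C. Rouzé, D. Stilck França and Á. M. Alhambra, arXiv:2403.12691; C.-F. Chen and C. Rouzé, *Quantum Gibbs states are locally Markovian*, arXiv:2504.02208.

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] C. Yin, R. Nandkishore and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024).

[21] A. Anshu, N. P. Breuckmann and C. Nirkhe, *NLTS Hamiltonians from good quantum codes*, in *Proc. 55th ACM STOC* (2023).
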